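# The speed of information in sparse planar mobile networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacquet, Mans and Rodolakis gave an upper bound on the speed of information in a planar network of mobile nodes with density $\nu<1/\pi$, node speed $v$ and turning rate $\tau$. We determine the low-density asymptotics of this speed, with matching upper and lower bounds. For $\tau>0$ it is asymptotic to $(v^2/\tau)\sqrt{8\pi\nu/\log(1/\nu)}$. For $\tau=0$ it exceeds $v$ by $v\exp(-(1+o(1))\log^2(1/\nu)/(2\log 2))$. We also show that it is finite at every density below the percolation threshold.

## 1. Introduction

### 1.1 The model

A *free motion* is a planar path of constant speed $v>0$ whose direction is resampled uniformly at rate $\tau\ge0$. Let $\mu$ be the measure on two-sided free motions under which the position at time $0$ has intensity $\nu\,dx$ and the direction is uniform. It is invariant under rigid motions, time shifts and time reversal.

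The nodes are the points of a Poisson process $\Pi$ of intensity $\mu$, together with a *source*. The source is an independent free motion started at the origin in a uniform direction. This is the large-network limit of the model of Jacquet, Mans and Rodolakis [1]; see the remark ending Section 2.

A *journey with $k$ hops* consists of distinct nodes $P_0,\dots,P_k$ and times $t_1\le\dots\le t_k$ with $|P_{i-1}(t_i)-P_i(t_i)|\le1$. A relay that repeats a node can always be shortened to a journey.

For journeys from the source we require $t_1\ge t_0:=0$. A point $z$ is *reached by time $t$* if some such journey, with $k\ge0$, has $|P_k(t')-z|\le1$ for some $t'\in[t_k,t]$. Let $q(z,t)$ be the probability of this event. The least upper bound on the propagation speed, in the sense of [1], is
$$s^*(\nu)=\inf\{s>0:\ q(z,|z|/s)\to0\text{ as }|z|\to\infty\}.$$
Throughout, $\ell=\log(1/\nu)$.

### 1.2 Previous results

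Theorem 1 of [1] states that, for $\nu<1/\pi$,
$$s^*(\nu)\le\inf_\rho\frac1\rho\left(\sqrt{\rho^2v^2+\Big(\tau+\frac{4\pi\nu vI_0(\rho)}{1-2\pi\nu I_1(\rho)/\rho}\Big)^2}-\tau\right).$$
Here $I_0,I_1$ are modified Bessel functions, and $\rho>0$ ranges over the values making the inner denominator positive. As $\nu\to0$, the right side is
$$(1+o(1))\,v\sqrt{8\pi\nu v/\tau}\quad(\tau>0),\qquad v\,(1+\Theta(\nu^2))\quad(\tau=0).\tag{1}$$
To our knowledge these are the best published orders for this model.

More is known for related diffusive models.

- Kesten and Sidoravicius [2] proved linear growth and a shape theorem for an infection among lattice random walks.
- Pettarin, Pietracaprina, Pucci and Upfal [3] found the broadcast time among sparse random walks up to polylogarithmic factors.
- Finite-speed results below the percolation threshold were obtained for other mobility models in [4, 5, 6].
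- The sharpest low-density result we know is due to Fukushima and Kubota [7]. For the planar frog model, in which uninformed particles do not move, they show that the speed has order $\sqrt{\nu/\ell}$. They leave the existence of a limiting constant open and suggest branching Brownian motion as a scaling limit.

### 1.3 New results

**Theorem 1 (random-walk motion).** Fix $v,\tau>0$. As $\nu\to0$,
$$s^*(\nu)=(1+o(1))\,\frac{v^2}{\tau}\sqrt{\frac{8\pi\nu}{\log(1/\nu)}}.$$

**Theorem 2 (straight-line motion).** Let $\tau=0$. As $\nu\to0$,
$$s^*(\nu)=v+v\exp\Big(-\frac{\ell^2}{2\log2}+O(\ell\log\ell)\Big).$$
In particular, by monotonicity, $s^*(\nu)>v$ for every $\nu>0$.

**Theorem 3 (range of densities).** Let $\nu_c$ be the critical density of the Poisson unit-disk graph. If $\nu<\nu_c$, then $s^*(\nu)\le C(\nu)v$ for all $\tau\ge0$. If $\nu>\nu_c$, then $s^*(\nu)=\infty$.

Thus neither estimate in (1) is sharp. Theorem 1 gains a factor of order $\sqrt\ell$ and identifies the exact constant, which answers for this model the analogue of the question left open in [7]. Theorem 2 replaces the excess $\nu^2$ by a quantity smaller than every power of $\nu$, with the exact constant in the exponent. We know no earlier result of this type for information spreading.

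Theorem 3 extends the range from $1/\pi\approx0.32$ to $\nu_c$, which is numerically about $1.44$. It is the analogue for this model of results in [4, 5, 6]. We do not treat $\nu=\nu_c$ or other dimensions.

## 2. Tools, and the proof of Theorem 3

Constants $c,C>0$ may change from line to line. The coordinates of a path $P$ are $P^x,P^y$. We use five standard results.

**(T1) Mecke formula [8].** The expectation of a sum over distinct points $N_1,\dots,N_m\in\Pi$ of $f(N_1,\dots,N_m;\Pi\setminus\{N_i\})$, with $f\ge0$, equals $\int Ef(N_1,\dots,N_m;\Pi)\,d\mu^m$.

**(T2) BK inequality [9].** Suppose each of several events says that $\Pi$ contains a finite subset of a prescribed kind. The probability that they occur with pairwise disjoint subsets is at most the product of their probabilities.

**(T3) Continuum percolation [10].** In a subcritical Poisson disk graph, the probability that a path joins two balls of fixed radius decays exponentially in their distance. In the supercritical graph the infinite component is unique. Increasing events are positively correlated.

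**(T4) Oriented percolation [11, 12].** Let $\mathbb L=\{(m,i)\in\mathbb Z^2:m\ge0,\ m+i\text{ even}\}$, with edges $(m,i)\to(m+1,i\pm1)$. Suppose the sites have a fixed range of dependence and each is open with probability close enough to $1$. Then the probability of an open path from $(0,0)$ to $(2m,0)$ is bounded below uniformly in $m$. The same holds if the sites are examined in a fixed order and each is open with conditional probability close enough to $1$.

**(T5) Branching Brownian motion (BBM) [13].** With generator $\Delta$ and binary branching at rate $1$, the maximal displacement in a fixed direction at time $t$, divided by $t$, tends to $2$ in probability.

The next lemma will finish both lower bounds.

**Lemma 4.** Let $\nu'<\nu$ and $s,T,\Lambda>0$. Suppose that at density $\nu'$ the following has probability bounded below uniformly in $m$: a message held at time $0$ by some node in $B(0,\Lambda)$ can be relayed, by time $2mT$, to a node that is then in $B(2mTse_1,\Lambda)$. Then $s^*(\nu)\ge s$.

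*Proof.* Take $z=|z|e_1$ and $m=\lfloor|z|/(2Ts)\rfloor$, and add independent nodes of density $\nu-\nu'$. Use a grid of mesh $1/4$. By positive correlation, with probability bounded below the added nodes occupy every square meeting $B(0,\Lambda)$ at time $0$ and every square meeting $B(2mTse_1,\Lambda+2Ts)$ at time $2mT$. They then link the source to the first node, and the last node to $z$. So $\liminf q(z,|z|/s)>0$. ∎

**Proof of Theorem 3.** If $\nu>\nu_c$, then by (T3) the probability that $0$ and $z$ both lie within distance $1$ of the infinite component is bounded below. So $\inf_zq(z,0)>0$ and $s^*=\infty$.

Let $\nu<\nu_c$. Choose $\delta\in(0,1]$ with $\nu(1+\delta)^2<\nu_c$, and put $h=\delta/(2v)$. Let $G_j$ join the nodes of $\Pi$ that are within distance $1+\delta$ at time $jh$. This graph is subcritical, and it contains every hop between nodes of $\Pi$ made during $[jh,(j+1)h)$.

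Given a journey from the source, let $N_j$ be the node holding the message after all hops at times less than $jh$. Let $y_j\in\mathbb Z^2$ be nearest to $N_j(jh)$. If $|y_{j+1}-y_j|>4$, the nodes strictly between $N_j$ and $N_{j+1}$ form a nonempty path of $G_j$ from $B(y_j,4)$ to $B(y_{j+1},4)$. These paths are disjoint for different $j$.

By (T2) and (T3), a given sequence $y_0=0,y_1,\dots,y_n$ arises with probability at most $\prod_jCe^{-c|y_{j+1}-y_j|}$. Summing, some journey has $|y_n|\ge x$ with probability at most $C^ne^{-cx/2}$. Taking $n=\lfloor t/h\rfloor+1$ gives
$$P(\text{a point outside }B(0,x)\text{ is reached by time }t)\le Ce^{Cvt-cx},\tag{2}$$
with constants depending only on $\nu$. ∎

*Remark.* In [1] the nodes live in a reflecting square, which grows with $z,t$ fixed and the source far from the boundary. The nodes starting in $B(0,\Lambda)$ can be coupled with ours up to time $t$, with probability tending to $1$. The other nodes do not enter $B(0,\Lambda-vt)$ by time $t$. Letting $\Lambda\to\infty$ and using (2) shows that, for $\nu<\nu_c$, the probabilities in [1] converge to our $q(z,t)$.

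## 3. Theorem 2: the upper bound

In Sections 3 and 4 we take $\tau=0$, rescale time so that $v=1$, and assume $\nu$ is small. Constants are absolute unless indicated otherwise.

We work in the frame moving with velocity $e_1$. A node with direction $\phi\in[-\pi,\pi]$ then has velocity $(\cos\phi-1,\sin\phi)$. Nodes never move to the right, so the message can advance only by hops.

Both bounds come from a bisection: doubling the advance from $R/2$ to $R$ costs a factor of about $\nu R^2$. The product of these factors over dyadic scales resembles the one governing the East model, where the constant $1/(2\log 2)$ also appears [14].

For a large constant $C_0$, fixed in Lemma 7, set
$$\varepsilon=\exp\Big(-\frac{\ell^2}{2\log2}+C_0\ell\log\ell\Big),\quad h=\lceil\ell^2\rceil,\quad K=\lfloor\nu^{-1/2}\ell^{-4}\rfloor,\quad R_*=hK.$$
Give a node of direction $\phi$ the *weight* $\alpha=\sqrt{\varepsilon+1-\cos\phi}\in[\sqrt\varepsilon,2]$. Its horizontal speed is at most $\alpha^2$ and its vertical speed is at most $\sqrt2\alpha$. Since $\varepsilon\ge e^{-h}$,
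$$J:=\int_{-\pi}^{\pi}\frac{d\phi}{2\pi\alpha}\le C\ell^2,\qquad\nu JR_*^2\le C\ell^{-2}.\tag{3}$$

### 3.1 Bridges

A journey with $k\ge1$ hops *departs* at time $t_1$. Its *cost* is
$$L=\sum_{i=1}^{k-1}\alpha_{P_i}^2(t_{i+1}-t_i),$$
and its *size* is $k+L$. It is a *bridge* if every interior node has weight at least $\alpha_{P_0}\vee\alpha_{P_k}$.

Cutting a bridge with $k\ge2$ at its first interior node of least weight gives two bridges, its *children*. Their sizes sum to at most the size of the parent.

**Lemma 5.** Let $\beta\le2$. Consider a journey from $P$ to $Q$ of size at most $R$, whose interior weights are at least $\beta$ and whose two end weights are at most $\beta$. Then $t_k-t_1\le R/\beta^2$. Moreover, whenever $|t-t_1|\le R/\beta^2$,
$$Q(t)-P(t)\in\operatorname{Box}(R,\beta):=[-CR,CR]\times[-CR/\beta,CR/\beta].$$

*Proof.* We have $\beta^2(t_k-t_1)\le L\le R$. The interior nodes carry the message at most $L$ horizontally and at most $\sqrt2L/\beta$ vertically. The hops move it at most $R$. In time $2R/\beta^2$, each end node moves at most $2R$ horizontally and $3R/\beta$ vertically. ∎

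Say that a class of bridges has *cross-section at most $\sigma$ at scale $R$* if the following holds. For every straight trajectory $P$, every direction of a second straight trajectory $Q$, and every interval $I$ with $|I|\ge R/(\alpha_P\vee\alpha_Q)^2$,
$$\int_{\mathbb R^2}P\big(\text{a bridge of the class from $P$ to $Q$, with interior nodes in $\Pi$, departs in }I\big)\,dQ(0)\le\sigma|I|.$$
Such a bound persists at larger scales, and the bounds add under unions of classes.

Given $1\le R_0\le R_1\le\cdots$, let $\mathcal C_0$ be the class of single hops. Let $\mathcal C_j$ be the class of bridges of size at most $R_j$ that have a child in $\mathcal C_{j-1}$.

**Lemma 6.** At scale $R_m$, the class $\mathcal C_m$ has cross-section at most
$$\sigma_m=C\prod_{j=1}^m(C\nu JR_j^2).$$

*Proof.* For $m=0$, the point $Q(0)$ must lie within distance $1$ of a segment of length at most $2|I|$. This set has area at most $\pi+4|I|\le C|I|$, because $|I|\ge1/4$.

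Let $m\ge1$ and $R=R_m$. Apply (T1) to the node $N$ at which the bridge is cut, and fix its direction. Its weight $\psi$ is at least $\alpha_P\vee\alpha_Q$. Cover $I$ by at most $2|I|\psi^2/R$ intervals $[t,t+R/\psi^2]$, and suppose the bridge departs in one of them.

By Lemma 5, both children depart in $[t,t+2R/\psi^2]$. Also, both $Q(t)-P(t)$ and $N(t)-P(t)$ lie in $\operatorname{Box}(R,\psi)$, which has area $CR^2/\psi$.

If the left child is in $\mathcal C_{m-1}$, integrate over $N(0)$ by induction and over $Q(0)$ using the box. If the right child is in $\mathcal C_{m-1}$, first integrate over $Q(0)$ by induction and then over $N(0)$ using the box. Altogether the integral is at most
$$\nu\int\frac{d\phi_N}{2\pi}\cdot\frac{2|I|\psi^2}{R}\cdot2\cdot\frac{CR^2}{\psi}\cdot\sigma_{m-1}\frac{2R}{\psi^2}\le C\nu JR^2\sigma_{m-1}|I|.\qquad∎$$

**Lemma 7.** If $C_0$ is large enough, the bridges with more than $K/2$ hops and size at most $R_*$ have cross-section at most $\sqrt\varepsilon$ at scale $R_*$.

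*Proof.* Repeated cutting turns such a bridge into a binary tree whose leaves are its hops. By (3), every factor $C\nu JR_j^2$ with $R_j\le R_*$ is at most $e^{-1}(R_j/R_*)^2$.

Suppose some leaf has depth $m\ge h$. Then the bridge lies in $\mathcal C_m$ for the constant sequence $R_j=R_*$. By Lemma 6, these bridges have total cross-section at most $Ce^{-h}$.

Otherwise all depths are less than $h$, so the sizes of all vertices sum to at most $hR_*=h^2K$. Put $b=2h^3$. At most $h^2K/(b2^j)$ vertices have size greater than $b2^j$, and each is the $j$-th ancestor of at most $2^j$ leaves. Summing over $0\le j<h$, at most $h^3K/b=K/2$ leaves have, for some $j$, a $j$-th ancestor of size greater than $b2^j$.

Choose any other leaf, and let $m$ be its depth. The bridge lies in $\mathcal C_m$ for the sequence $R_j=\min(b2^j,R_*)$. Since the root has size greater than $K/2$,
$$m\ge m_0:=\lfloor\log_2(K/(2b))\rfloor=\frac{\ell}{2\log2}-O(\log\ell).$$
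For $j\le m_0$ we have $R_j/R_*\le2^{j-m_0}$. By Lemma 6, these bridges have total cross-section at most
$$C\sum_{m\ge m_0}e^{-m}\prod_{j=1}^{m_0}4^{j-m_0}\le C2^{-m_0(m_0-1)}=\exp\Big(-\frac{\ell^2}{4\log2}+O(\ell\log\ell)\Big).$$
The implied constant does not depend on $C_0$. So the two contributions sum to at most $\sqrt\varepsilon$ when $C_0$ is large. ∎

### 3.2 Summing over journeys

For a journey from the source, let $\widehat L=\alpha_{P_0}^2t_1+L$, with $\widehat L=0$ if $k=0$. We claim that
$$E\sup_{\text{journeys}}e^{(k-\widehat L)/K}<\infty.\tag{4}$$

This suffices. Suppose the point $ste_1$ of the original frame is reached by time $t$. Then, in the moving frame,
$$(s-1)t-1\le P_k^x(t_k)\le k-\widehat L+\varepsilon t.$$
Markov's inequality and (4) give $q(ste_1,t)\le C_\nu e^{-(s-1-\varepsilon)t/K}$. Hence $s^*\le1+\varepsilon$.

**Decomposition.** To prove (4), cut a journey with $k\ge1$ into the least possible number $m$ of consecutive bridges, each with at most $K$ hops. Call them *pieces*. Let $N_0,\dots,N_m$ be their end nodes, so that $N_0$ is the source. Their weights $\alpha_0,\dots,\alpha_m$ are almost surely distinct. Put $\beta_j=\alpha_{j-1}\vee\alpha_j$.

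If $\alpha_j$ is an interior local maximum of this sequence, the two pieces adjacent to $N_j$ together form a bridge. By minimality, one of them has more than $K/2$ hops. *Mark* one such piece for each interior local maximum. Put $\gamma_j=\sqrt\varepsilon/\beta_j$ if piece $j$ is marked, and $\gamma_j=1$ otherwise. Then
$$\prod_{j=1}^m\beta_j\gamma_j\le4\varepsilon^{-1/2}\prod_{j=1}^{m-1}\alpha_j.\tag{5}$$

To see this, assign each factor on the left to the heavier end of its piece. An interior local maximum receives $\alpha_j\sqrt\varepsilon$. An interior local minimum receives $1\le\alpha_j/\sqrt\varepsilon$. Every other interior index receives $\alpha_j$, and each of $0,m$ receives at most $2$. Finally, interior minima outnumber interior maxima by at most one.

**Discretising time.** Let $d_j$ be the departure time of piece $j$, and put $d_0=0$ and $d_{m+1}=t_k$. For $0\le j\le m$, let $l_j$ be the integer part of $K^{-1}$ times the part of $\widehat L$ incurred during $[d_j,d_{j+1}]$. Then
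$$e^{(k-\widehat L)/K}\le e^{m-\sum_jl_j},$$
and piece $j$ has size at most $(l_j+2)K$. Every carrier during $[d_j,d_{j+1}]$ has weight at least $\alpha_j$, so $d_{j+1}-d_j\le(l_j+1)K/\alpha_j^2$.

For $1\le j\le m$, partition time into cells of length $R_*/\beta_j^2$ and record the cell containing $d_j$. Given $l_{j-1}$ and the preceding cell (or $d_0=0$), the time $d_j$ lies in an interval of length $(l_{j-1}+2)R_*/\alpha_{j-1}^2$. So the number of possible cells is at most
$$(l_{j-1}+4)\,\beta_j^2/\alpha_{j-1}^2.\tag{6}$$

**One piece.** Fix the directions of the $N_j$, the marks, the $l_j$ and the cells. Let $E_j$ be the event that some bridge from $N_{j-1}$ to $N_j$, with interior nodes in $\Pi$, departs in the given cell, has size at most $(l_j+2)K$, and has more than $K/2$ hops if $j$ is marked. Uniformly in $N_{j-1}(0)$,
$$e^{-l_j/2}\int P(E_j)\,dN_j(0)\le C(l_j+2)^2\,\frac{R_*^2}{\beta_j}\,\gamma_j.\tag{7}$$

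For an unmarked piece, this follows from Lemma 5. For a marked piece with $l_j+2\le h$, Lemma 7 bounds the integral by $\sqrt\varepsilon R_*/\beta_j^2$. For a marked piece with $l_j+2>h$, use Lemma 5 and $e^{-l_j/2}\le e^{1-h/2}\le C\gamma_j$.

**Conclusion.** Apply (T1) to $N_1,\dots,N_m$. The pieces have disjoint interiors, so (T2) bounds their joint probability by $\prod_jP(E_j)$. Integrate over $N_m(0),\dots,N_1(0)$, in that order, using (7). Then sum over the cells using (6), and over the $l_j$ using the remaining exponential factors.

For fixed directions and marks, the result is at most
$$(CR_*^2)^m\prod_{j=1}^m\frac{\beta_j\gamma_j}{\alpha_{j-1}^2}\le8\varepsilon^{-3/2}(CR_*^2)^m\prod_{j=1}^m\frac1{\alpha_j},$$
by (5). There are at most $2^m$ choices of marks. After integrating over the directions, the expectation in (4) is at most
$$1+8\varepsilon^{-3/2}\sum_{m\ge1}(C\nu JR_*^2)^m,$$
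which is finite by (3). This proves the upper bound in Theorem 2. ∎

## 4. Theorem 2: the lower bound

We remain in the moving frame. Let $n$ be the least integer with $\nu4^n\ge\ell$, so that $n=\ell/(2\log2)+O(\log\ell)$. For $0\le j\le n$ put
$$r_j=\frac{2^j}{300(n-j+1)^2},\qquad p_j=(1-2\nu)\big(1-e^{-\nu r_j^2/(2\pi)}\big).$$
Starting from $g_0=1/2$ and $\phi_0=1$, define
$$g_j=2g_{j-1}-42r_j,\qquad\phi_j=\phi_{j-1}p_{j-1}\ell^{-4}.$$
Finally, put $w_j=r_j/\phi_j$ and $T_j=10r_j/\phi_j^2$.

Since $\frac{42}{300}\cdot\frac{\pi^2}6<\frac14$, we have $2^j/4\le g_j\le2^j/2$. Also $p_n\to1$ and $\log(1/p_j)\le(n-j)\log4+O(\log\ell)$. Hence
$$\log(1/\phi_n)\le n^2\log2+O(n\log\ell)=\frac{\ell^2}{4\log2}+O(\ell\log\ell).\tag{8}$$

**Lemma 8.** Let $0\le j\le n$. Let $P,Q$ be fixed straight trajectories with directions in $[-\phi_j/100,\phi_j/100]$. Suppose $Q(t)-P(t)=(x,y)$, where $|x|\le g_j$ and $w_j\le|y|\le2w_j$. Then, with probability at least $p_j$, there is a journey from $P$ to $Q$ during $[t,t+T_j]$ with at most $2^j$ hops, whose interior nodes belong to $\Pi$ and have $|\phi|\ge\phi_j$.

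*Proof.* For $j=0$ a single hop suffices. Let $j\ge1$. By symmetry, assume $t=0$, $P(0)=0$ and $y>0$. Write $w'=w_{j-1}$, so that $w'\le\ell^{-4}w_j$.

The number of nodes with direction in $[\phi_j,2\phi_j]$ and initial position in $[x/2,x/2+r_j]\times[-w_j,0]$ is Poisson with mean $\nu r_j^2/(2\pi)$. Suppose there is one, and choose one such node $N$. This choice is independent of the nodes with $|\phi|\ge\phi_{j-1}$. We relay the message from $P$ to $N$, and later from $N$ to $Q$.

*Geometry.* During $[0,T_j]$ each of $P,N,Q$ moves left by at most $20r_j$. So both $|N^x-P^x|$ and $|Q^x-N^x|$ stay at most $g_j/2+21r_j=g_{j-1}$.

The vertical velocity of $N$ relative to either $P$ or $Q$ lies in $[\phi_j/2,3\phi_j]$. Let $I_1$ be the time interval on which $N^y-P^y\in[w',2w']$, and $I_2$ the one on which $Q^y-N^y\in[w',2w']$. Both lie in $[0,T_j]$ and have length at least $w'/(3\phi_j)$. Throughout $[0,T_j]$ we have $Q^y-P^y\ge0.8w_j>4w'$, so $I_1$ precedes $I_2$.

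*Trials.* Pack $I_1$ and $I_2$ with consecutive intervals of length $\Delta_j=21\cdot2^j/\phi_{j-1}^2$. During the first $T_{j-1}$ time units of each, try for the journey given by the induction hypothesis: from $P$ to $N$ in $I_1$, and from $N$ to $Q$ in $I_2$. Since $2\phi_j\le\phi_{j-1}/100$, each trial succeeds with probability at least $p_{j-1}$.

The trials are independent. The message moves right only by hops, and there are at most $2^{j-1}$ of them. Therefore every node used by a trial visits the strip $[-2^{j+1},2^{j+1}]\times\mathbb R$ during that trial. A node with $|\phi|\ge\phi_{j-1}$ moves left at speed at least $\phi_{j-1}^2/5$. It crosses the strip in time less than $\Delta_j-T_{j-1}$, so it is eligible for at most one trial.

The number of trials in each of $I_1,I_2$ is at least
$$\Big\lfloor\frac{w'}{3\phi_j\Delta_j}\Big\rfloor\ge\Big\lfloor\frac{c\,\ell^4}{n^2p_{j-1}}\Big\rfloor\ge\frac{\ell}{p_{j-1}}.$$
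So both intervals contain a success with probability at least $1-2e^{-\ell}=1-2\nu$. Concatenating the two journeys proves the lemma. ∎

Now write $r,w,T$ for $r_n,w_n,T_n$. For $(m,i)\in\mathbb L$, consider the nodes with $|\phi|\le\phi_n/1000$ that lie at time $mT$ in
$$(mr,\tfrac32iw)+[0,r]\times[0,w/4].$$
Their expected number is at least $c\nu r^2\ge c\ell$. If there are any, call the one with least $|\phi|$ the *station* of $(m,i)$.

Declare $(m,i)$ open if it and both sites $(m+1,i\pm1)$ have stations, and its station is joined to the other two during $[mT,(m+1)T]$ by journeys as in Lemma 8 with $j=n$.

At time $mT$ the relevant offsets satisfy $|x|\le3r\le g_n$ and $w\le|y|\le2w$. The stations are independent of the nodes with $|\phi|\ge\phi_n$. So each site is open with probability tending to $1$ as $\nu\to0$.

We check that the range of dependence is bounded by an absolute constant. Since $\sin^2\phi\le2(1-\cos\phi)$, Cauchy–Schwarz gives:

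> Carriage that lasts at most $CT$ and moves left by at most $Cr$ moves vertically by at most $C\sqrt{rT}\le Cw$.

Our journeys have at most $2^n=300r$ hops, so their total leftward carriage is at most $Cr$. Hence the state of $(m,i)$ depends only on the nodes that visit $(mr,\frac32iw)+[-Cr,Cr]\times[-Cw,Cw]$ during $[mT,(m+1)T]$. If one trajectory does this for both $(m,i)$ and $(m',i')$, then $|m-m'|\le C$, because it never moves right. The displayed observation then gives $|i-i'|\le C$.

In the original frame, the station of $(2m,0)$ lies at time $2mT$ within distance $r+w$ of $2m(T+r)e_1$. By (T4) and Lemma 4,
$$s^*(2\nu)\ge1+r/T=1+\phi_n^2/10.$$
Halving $\nu$ changes $\ell^2$ by $O(\ell)$, so (8) completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 1

Fix $v,\tau>0$; constants may now depend on them. Put $D=v^2/(2\tau)$. After the first flight, the flights of a free motion are i.i.d. and centred, with mean duration $1/\tau$ and variance $v^2/\tau^2$ per coordinate. By Donsker's theorem, a free motion rescales to Brownian motion with generator $D\Delta$. This limit, and all limits below, are uniform in the initial directions.

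### 5.1 The rate of new contacts

The logarithm in Theorem 1 comes from counting only the first contact between two nodes. The proof of the next lemma follows the classical analysis of the range of a planar walk [15].

**Lemma 9.** Let $X,Y$ be independent free motions from the origin, and let $Z=X-Y$. Let $W(t)$ be the area of $\bigcup_{u\le t}B(Z(u),1)$, and put $f(t)=8\pi Dt/\log t$. As $t\to\infty$,
$$W(t)/f(t)\to1\text{ in }L^1,\qquad EW(t)^2\le(2+o(1))f(t)^2.$$

*Proof.* Let $G_t$ be the event that, after its first flight, $X$ completes at least $c_1t$ flights of length at least $1$ by time $t$. For small $c_1$ we have $P(G_t^c)\le Ce^{-ct}$.

A uniform unit vector has characteristic function $J_0(|\xi|)$, and $|J_0(x)|\le(1+cx^2)^{-1/4}$. Conditioning on the turning times gives
$$\big|E[e^{i\xi\cdot Z(t)/\sqrt t};G_t]\big|\le(1+c|\xi|^2/t)^{-c_1t/4}.$$
The right side decreases in $t$ and is integrable for large $t$. The expectation on the left tends to $e^{-2D|\xi|^2}$. By Fourier inversion and dominated convergence, on $G_t$ the variable $Z(t)$ has density $(1+o(1))/(8\pi Dt)$, uniformly on bounded sets. Hence, uniformly in $|y|\le1$,
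$$\int_0^tP(|Z(u)-y|\le1)\,du=(1+o(1))\frac{\log t}{8D}.\tag{9}$$

The left side of (9), integrated over all $y\in\mathbb R^2$, equals $\pi t$. Decompose at the first entrance of $Z$ into $B(y,1)$. With $t'=t/\log t$, the strong Markov property gives
$$\pi t\le(1+o(1))\,EW(t)\frac{\log t}{8D},\qquad\pi(t+t')\ge(1+o(1))\,EW(t)\frac{\log t'}{8D}.$$
So $EW(t)\sim f(t)$. Ordering the entrance times of two disks gives $EW(t)^2\le2(\sup EW(t))^2$, where the supremum is over initial directions.

Finally, split $[0,t]$ into $m$ equal intervals, and let $W_1,\dots,W_m$ be the areas swept in them. Given the past, $W_i$ has mean $(1+o(1))f(t)/m$ and second moment at most $(2+o(1))f(t)^2/m^2$. Therefore
$$\limsup_{t\to\infty}E\Big(\sum_iW_i/f(t)-1\Big)^2\le2/m.$$
Since $W\le\sum_iW_i$ and $m$ is arbitrary, $E(W/f-1)_+\to0$. Together with $EW/f\to1$, this gives convergence in $L^1$. ∎

Put $\lambda=8\pi D\nu/\ell$. From now on, measure time in units of $1/\lambda$ and length in units of $\sqrt{D/\lambda}$. The radio range becomes $\rho=\sqrt{\lambda/D}\to0$. The unit of speed is $\sqrt{D\lambda}$, and
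$$2\sqrt{D\lambda}=\frac{v^2}\tau\sqrt{8\pi\nu/\ell}.$$
So we must show that $s^*\to2$ in these units.

Let $H(X;a,b)$ be the set of paths $Y$ with $|Y(t)-X(t)|\le\rho$ for some $t\in[a,b]$. For a free motion $X$ from the origin, put $A_X(t)=\mu(H(X;0,t))$. Then $A_X(t)=\nu E[W(t/\lambda)\mid X]$, and $\nu f(t/\lambda)\to t$. Lemma 9 and the monotonicity of $A_X$ give
$$(X(t),A_X(t))_{t\ge0}\Rightarrow(\mathsf B(t),t)_{t\ge0},\qquad EA_X(1)^2\le C.\tag{10}$$
The convergence is locally uniform, and $\mathsf B$ is Brownian motion with generator $\Delta$.

In the original units, $X+\dot X/\tau$ is a martingale whose jumps are bounded and occur at rate $\tau$. Bernstein's inequality for martingales gives, in the new units,
$$P\Big(\sup_{u\le t}|X(u)-X(0)|\ge x\Big)\le C\exp\Big(-\frac{cx^2}{t+\rho x}\Big).\tag{11}$$

### 5.2 The upper bound

Fix $\theta>2$. Suprema in front of expectations are over the initial direction.

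By (11), every fixed exponential moment of $\sup_{t\le1}|X(t)|$ stays bounded as $\nu\to0$. Together with (10), this gives the uniform integrability needed for
$$\zeta:=\sup Ee^{X^x(1)-\theta}\to e^{1-\theta},\qquad\kappa_1:=\sup E\int_{[0,1]}e^{X^x(t)-\theta t}\,dA_X(t)\to\frac{1-e^{1-\theta}}{\theta-1}.$$
A first contact occurring in $(n,n+1]$ is also the first contact from time $n$ onwards. So the Markov property gives
$$\kappa:=e^\rho\sup E\int_{[0,\infty)}e^{X^x(t)-\theta t}\,dA_X(t)\le\frac{e^\rho\kappa_1}{1-\zeta}\to\frac1{\theta-1}<1.$$
The same splitting shows that $F:=\sup E\sup_{t\ge0}e^{X^x(t)-\theta t}$ is finite for small $\nu$.

Given distinct nodes $P_0,\dots,P_k$, with $P_0$ the source, put $S_0=0$. Let $S_i$ be the first contact time of $P_{i-1}$ and $P_i$ that is at least $S_{i-1}$. Every journey along these nodes has $t_i\ge S_i$.

By (T1), we may integrate over independent paths $P_1,\dots,P_k$. Given the earlier paths and its own past, $P_i$ is a free motion after $S_i$. Using the invariance of $\mu$ and integrating from the last path to the first, we get
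$$E\sum_{P_1,\dots,P_k}\ \sup_{t\ge S_k}e^{P_k^x(t)-\theta t}\le F\kappa^k,$$
where terms with $S_k=\infty$ are zero. By Markov's inequality and isotropy,
$$q(z,t)\le\frac{F}{1-\kappa}\,e^{\theta t-|z|+\rho}.$$
Hence $s^*\le\theta$ for small $\nu$.

### 5.3 The lower bound

We compare the process with BBM on finite blocks and then use oriented percolation, following the general strategy of Durrett and Neuhauser [16]. The difficulty is that earlier blocks use up nodes. Lemma 10 shows that this loss is negligible.

**The ideal tree.** Fix $T$. The root is a free motion born at time $0$. An individual $u$ with birth time $b_u$ and path $X_u$ has as children the points of a fresh Poisson process with intensity $\mu$ restricted to
$$H_u=H(X_u;b_u,T).$$
Each child is born at its first contact with $u$ in $[b_u,T]$.

By the strong Markov property, each child performs a free motion after its birth. It is born within distance $\rho$ of its parent. Given $X_u$, the birth times of the children of $u$ form a Poisson process with mean function $t\mapsto\mu(H(X_u;b_u,t))$.

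Apply (10) one generation at a time. The genealogy, the birth times and the paths after birth converge in law to those of rate-one BBM, and the mean functions converge jointly to $t-b_u$. Since BBM has finitely many individuals by time $T$, the whole tree converges.

Call the tree *$M$-tame* if:

- it has at most $M$ individuals;
- $\sum_u\mu(H_u)\le M$;
- all paths, from birth until time $T$, stay within distance $M$ of the root's starting point.

For large $M$ and all small $\nu$, this has probability as close to $1$ as we wish. Put $H=\bigcup_uH_u$.

**Lemma 10.** Fix $T,M,M'$. As $\nu\to0$:

(a) $\sum_{u\ne u'}\mu(H_u\cap H_{u'})\to0$ in probability. This also holds when $u,u'$ range over the union of two independent ideal trees with the same initial state.

(b) $E[\mu(H\cap U);\ M\text{-tame}]\to0$, uniformly over deterministic sets $U$ of paths with $\mu(U)\le M'$.

*Proof.* (a) By Skorokhod's theorem, we may assume that the trees and their mean functions converge almost surely. Write $\mathsf B_u$ for the limit paths. It suffices to treat one pair $u\ne u'$.

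A path in $H_u\cap H_{u'}$ first meets one of the two individuals, say $u$ at time $\sigma$, and meets the other during $[\sigma\vee b_{u'},T]$. Under $\mu$ restricted to $H_u$, the joint measure of $\sigma$ and the subsequent path converges weakly. In the limit, $\sigma$ has Lebesgue measure on $[b_u,T]$ and the path is an independent Brownian motion started at $\mathsf B_u(\sigma)$.

Meeting is a closed condition under uniform convergence. By the portmanteau theorem, the measure of the paths under consideration has limit superior at most
$$\int_{b_u}^TP\Big(\mathsf B_u(\sigma)+\mathsf B(t-\sigma)=\mathsf B_{u'}(t)\text{ for some }t\in[\sigma\vee b_{u'},T]\ \Big|\ \text{trees}\Big)\,d\sigma.$$
This has expectation zero. Indeed, condition only on the genealogy and the birth times, and fix $\sigma>b_u$ with $\sigma\ne b_{u'}$. From time $\sigma\vee b_{u'}$ onwards, the difference of the two sides is a planar Brownian motion started at an almost surely nonzero point. It therefore never vanishes.

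(b) Let $p(Y)=P(Y\in H,\ M\text{-tame})$, and let $H'$ come from an independent copy of the tree. By (a) and bounded convergence,
$$\int p^2\,d\mu=E[\mu(H\cap H');\ \text{both trees are }M\text{-tame}]\to0.$$
By Cauchy–Schwarz, $\int_Up\,d\mu\le(M'\int p^2\,d\mu)^{1/2}\to0$. ∎

**Blocks.** Fix $0<s<2$, then $\eta>0$ with $s+2\eta<2$, and a small $\gamma>0$. For $(m,i)\in\mathbb L$, let $B_{m,i}$ be the ball of radius $\eta T/2$ centred at $T(sm,\eta i)$.

Applying (T5) to a fine finite set of directions shows that, with high probability, BBM at time $t$ lies within distance $(2+o(1))t$ of its starting point. Its extreme particle in a direction $e$ therefore has displacement $2te+o(t)$. Take $t=|y|T/2$ and $e=y/|y|$, and follow that particle until time $T$. This gives a particle with displacement $Ty+o(T)$, uniformly in $|y|\le s+2\eta$.

We can thus fix $T$ so that BBM started anywhere in $B_{m,i}$ has particles in the interiors of both balls $B_{m+1,i\pm1}$ after time $T$, with probability greater than $1-\gamma$. Then fix $M$ so that, for all small $\nu$, the ideal tree has this property and is $M$-tame with probability at least $1-2\gamma$.

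**Exploration.** Examine the sites of $\mathbb L$ one at a time, level by level. A site $(m,i)$ may have a *seed*, which is an informed node lying in $B_{m,i}$ at time $mT$. The seed of $(0,0)$ is the source. A site without a seed is declared open.

At level $m$ we search certain sets of paths for nodes of $\Pi$. These sets depend only on paths up to time $(m+1)T$, and we reveal paths only up to that time.

At a site with a seed, reveal the seed's path on $[mT,(m+1)T]$ and grow a tree from it over that interval. Process its individuals $u_1,u_2,\dots$ in breadth-first order. At step $j$:

1. Stop if $u_1,\dots,u_j$ already violate $M$-tameness.
2. Reveal the nodes of $\Pi$ in the part of $H_{u_j}$ that has never been searched. On the rest of $H_{u_j}$, sample independent Poisson *ghosts* with intensity $\mu$. These nodes and ghosts are the children of $u_j$.
3. Stop if a ghost has appeared.

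After a stop, complete the tree with independent randomness and search no further at this site.

Declare the site open if no stop occurs and the tree has individuals in both balls $B_{m+1,i\pm1}$ at time $(m+1)T$. These individuals are informed nodes. Use them as seeds for those two sites, unless seeds have already been assigned.

Given everything revealed so far, $\Pi$ is Poisson with intensity $\mu$ on the unsearched set. The seeds of one level are distinct, because their balls are disjoint. Each seed is the source or lies in a set searched at an earlier level, so its motion after time $mT$ has not been examined. Thus, conditionally on the past, the completed tree is an ideal tree.

**Ghosts are unlikely.** Let $U$ be the set of paths that were searched at earlier sites and that, during $[mT,(m+1)T]$, come within distance $M+1$ of the current seed's starting point. We claim that $\mu(U)\le M'$, where $M'$ does not depend on $\nu$, the site or the past.

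Consider a set $H_u$ searched at an earlier site at $\ell^\infty$-distance $d$ in $\mathbb L$. A path in $H_u\cap U$ travels a distance at least $cd-C$ within time $(d+1)T$. It does so either after its first contact with $u$ or before its last contact with $u$. Here $c,C$ may depend on $s,\eta,T,M$.

Apply the strong Markov property forwards at the first contact and, by reversibility, backwards at the last. Then (11) gives
$$\mu(H_u\cap U)\le Ce^{-cd}\mu(H_u).$$
The sets searched at any one site have total measure at most $M$. Summing over sites proves the claim.

Let $a_j$ be the conditional mean number of ghosts at step $j$. If the completed tree is $M$-tame, then
$$\sum_ja_j\le\mu(H\cap U)+\sum_{u\ne u'}\mu(H_u\cap H_{u'}).$$
By Lemma 10, on this event the right side tends to zero in probability, uniformly in the past. Each $a_j$ is known before the ghosts of step $j$ are sampled. So, for any $\delta>0$, the probability that a ghost appears at a step with $a_1+\dots+a_j\le\delta$ is at most $\delta$. Hence the probability that the tree is $M$-tame and a ghost appears tends to zero.

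**Conclusion.** For small $\nu$, each site is open with conditional probability at least $1-3\gamma$. Every site on an open path from $(0,0)$ has a seed. Taking $\gamma$ small, (T4) gives the hypothesis of Lemma 4 with speed $s$.

Apply this at density $(1-\eta)\nu$. In the original units, Lemma 4 yields
$$s^*(\nu)\ge(1-o(1))\,s\sqrt{1-\eta}\,\sqrt{D\lambda}.$$
Letting $\eta\downarrow0$ and $s\uparrow2$ completes the proof of Theorem 1. ∎
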